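\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem*}{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}

\begin{document}

\title[Sums of Kloosterman sums at two scales]{Sums of Kloosterman sums in the prime geodesic theorem: a comparison of two scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimate of Balkanova and Frolenkov for the sums of Kloosterman sums arising in the prime geodesic theorem. The proof compares the sum with the same sum of another length, for which Weil's bound suffices. It also saves a logarithm and evaluates a term of size $\log N$ that is missing from the original statement.
\end{abstract}

\maketitle

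\tableofcontents

\section{Introduction}

This paper gives a short proof of the following form of the main theorem of Balkanova and Frolenkov \cite[Theorem 1.1]{BF2}.

\begin{thm}\label{mainthm}
Let $\theta$ be a subconvexity exponent for quadratic Dirichlet $L$-functions, as in \eqref{subconvexity}. For $X\ge2$ and $T\ge1$ put
\begin{equation}\label{phi def}
\beta=\frac12\log X+\frac{i}{2T},\qquad
\varphi(x)=\frac{\sinh^2\beta}{2\pi}x^2\exp(ix\cosh\beta).
\end{equation}
Let $N>1$, and let $h$ be a smooth function with support in $[N,2N]$ satisfying
\begin{equation}\label{h conditions}
h^{(j)}(x)\ll_j N^{-j}\quad(j\ge0),\qquad \int_0^{\infty}h(x)dx=N.
\end{equation}
Then
\begin{multline}\label{main formula}
\frac1N\sum_{n}h(n)\sum_{q=1}^{\infty}\frac{S(n,n;q)}{q}\varphi\left(\frac{4\pi n}{q}\right)=\kappa\log N\\
+O\left(\max(X^{1/4+\theta/2}T^{3/2},X^{\theta/2}T^2)\log X\right)\\
+O\left(\frac{X^{1/4+\theta}T^{3/2}}{N^{1/2}}\left(1+\frac{T}{X^{1/2}}\right)\right),
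\end{multline}
where
\begin{equation}\label{kappa def}
\kappa=-\frac{3}{\pi^3}\,\frac{\cosh^2\beta+1}{\sinh^2\beta},\qquad |\kappa|\asymp1.
\end{equation}
\end{thm}

\begin{rem*}
Implied constants may depend on $\theta$ and on the constants in \eqref{h conditions} and \eqref{subconvexity}, but not on $X$, $T$ or $N$. The condition $X\ge2$ can be replaced by $X\ge X_0$ for any fixed $X_0>1$, with the same proof.
\end{rem*}

The bound stated in \cite{BF2} for the left-hand side of \eqref{main formula} is $O(E)$, where
\begin{multline}\label{E def}
E=\max(X^{1/4+\theta/2}T^{3/2},X^{\theta/2}T^2)\log^2(XT)\\
+\frac{X^{1/4+\theta}T^{3/2}}{N^{1/2}}\left(1+\frac{T}{X^{1/2}}\right).
\end{multline}
Theorem \ref{mainthm} gives this bound in the whole range in which it is true.

\begin{cor}\label{cor}
Under the hypotheses of Theorem \ref{mainthm}, the left-hand side of \eqref{main formula} is $O(E+\log N)$. It is $O(E)$ in a given range of the parameters if and only if $\log N\ll E$ in that range. In particular, it is $O(E)$ for $N\le\exp(X^{1/4}T^{3/2})$.
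\end{cor}

\begin{rem*}
Read literally, with no restriction on $N$, the bound $O(E)$ therefore fails when $X,T$ are fixed and $N\to\infty$. The omission is harmless. A term that accounts for $\log N$ is present in \cite[Lemma 3.4]{BF2} and is dropped only in the final statement, and in the application made there $N$ is at most a fixed power of $XT$.
\end{rem*}

We recall where the sum \eqref{main formula} comes from. Let $\Psi_\Gamma(X)$ be the Chebyshev function of the closed geodesics for $\Gamma=PSL_2(\Z)$, and let $1/4+t_j^2$ run over the cuspidal eigenvalues of the Laplacian. By an explicit formula of Iwaniec \cite{IwPG}, cancellation in
\begin{equation*}
S(T,X)=\sum_{0<t_j\le T}X^{it_j}
\end{equation*}
leads to estimates
\begin{equation}\label{PGT}
\Psi_\Gamma(X)=X+O(X^{\delta+\epsilon})
\end{equation}
with $\delta<3/4$. Using the Kuznetsov trace formula, Iwaniec wrote a smoothed version of $S(T,X)$ as $\mathcal{A}+\mathcal{B}$ plus smaller terms. Here $\mathcal{A}$ is a sum of Kloosterman sums like \eqref{main formula}, $\mathcal{B}$ involves a first moment of Rankin--Selberg $L$-functions, and the length $N$ is a free parameter. He obtained $\delta=35/48$. Luo and Sarnak \cite{LS} reached $\delta=7/10$ through a better bound for $\mathcal{B}$, and Cai \cite{Cai} reached $\delta=71/102$ by refining the treatment of $\mathcal{A}$.

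Soundararajan and Young \cite{SY}, building on the work of Bykovskii \cite{B}, proved \eqref{PGT} with $\delta=2/3+\theta/6$, which gives $25/36$. Acosta Reche \cite{AR2} has recently gone below $25/36$ by means of a zero-density estimate.

Balkanova and Frolenkov recovered the exponent $2/3+\theta/6$ in two ways, both leading to bounds of the strength
\begin{equation}\label{spectral bound}
S(T,X)\ll\max(X^{1/4+\theta/2}T^{1/2},X^{\theta/2}T)(XT)^{\epsilon}.
\end{equation}
In \cite{BF1} they took $N$ small, applied Weil's bound to $\mathcal{A}$, and found cancellation in $\mathcal{B}$. In \cite{BF2} they took $N$ large and used their estimate for \eqref{main formula}. For $T\le X^{1/2}$ a simpler proof of \eqref{spectral bound}, valid for congruence subgroups, was given by Acosta Reche \cite[Theorem 1.8]{AR1}. It adapts the method of \cite{SY} and uses the Selberg trace formula in place of Kuznetsov's, so it bypasses the sum \eqref{main formula}. For that sum itself, the only earlier proof known to us is the one in \cite{BF2}.

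That proof begins with an identity of Kuznetsov \cite{K}, which expresses the sum through Zagier's $L$-series of discriminants $m^2-4$. Shifting a contour produces an integral over the critical line and a residue at $s=1$. The integral is bounded with the help of a case-by-case inequality for arguments of complex numbers \cite[Lemma 3.3]{BF2}. The residue is a weighted sum of $L$-values at $1$, and it gives the dominant term of the final bound. Its estimation \cite[Lemmas 2.1 and 3.5]{BF2} requires an approximate formula for these values, asymptotics for averages of their Dirichlet coefficients, partial summation in two variables, and the exact vanishing of a main term.

Our proof never forms this residue. Apart from the term $\kappa\log N$, it does not depend on $N$, so it cancels when we subtract the same sum of another length $M$. For
\begin{equation*}
M\asymp X^{\theta}\left(1+TX^{-1/2}\right)
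\end{equation*}
Weil's bound, applied term by term, already estimates the second sum well enough. In addition, we derive the required case of Kuznetsov's identity from the Lipschitz summation formula. The weights are then single powers of numbers in the right half-plane, and the case analysis disappears as well.

Several ingredients are due to others. Lemma \ref{lem:exact} is a form of Kuznetsov's identity (see \cite[Lemmas 3.1 and 3.2]{BF2}), and the error term in Lemma \ref{lem:comparison} is that of \cite[Lemma 3.4]{BF2}. Balancing Weil's bound against subconvexity is the idea of \cite[Section 5]{SY}, and our parameter $V$ in Section \ref{sec:proof} has the same size as the one in \cite{BF2}. The use of Weil's bound at a length near $X^\theta$ occurs in \cite{BF1}, and the freedom to vary $N$ goes back to \cite{IwPG}. What we add is the direct comparison of two lengths on the side of the Kloosterman sums. No trace formula is needed, and no result of \cite{BF1} or \cite{BF2} is used.

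\section{Notation and preliminary results}\label{sec:notation}

We write $e(x)=\exp(2\pi ix)$ and $s=\sigma+it$, and $\tau$ is the divisor function. Complex powers are taken with the principal branch. The Kloosterman sums
\begin{equation*}
S(n,n;q)=\sum_{\substack{a\Mod{q}\\(a,q)=1}}e\left(\frac{n(a+a^*)}{q}\right),\qquad aa^*\equiv1\Mod{q},
\end{equation*}
obey Weil's bound \cite[Corollary 11.12]{IK}
\begin{equation}\label{Weil}
|S(n,n;q)|\le\tau(q)(n,q)^{1/2}q^{1/2}.
\end{equation}

For $\Im u>0$ and $\Re k>1$ the Lipschitz formula (see \cite{KR}) reads
\begin{equation}\label{Lipschitz}
\sum_{n=1}^{\infty}n^{k-1}e(nu)=\Gamma(k)\sum_{j\in\Z}\bigl(2\pi i(j-u)\bigr)^{-k}.
\end{equation}
It is Poisson summation for the function equal to $x^{k-1}e(ux)$ for $x>0$ and to zero otherwise.

By a subconvexity exponent we mean a number $0<\theta\le1/4$ such that, for some $A\ge0$,
\begin{equation}\label{subconvexity}
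L(1/2+it,\chi_D)\ll|D|^{\theta}(1+|t|)^{A}
\end{equation}
for all fundamental discriminants $D$ and all real $t$. Here $\chi_D$ is the Kronecker symbol. Every $\theta>1/6$ satisfies \eqref{subconvexity} by \cite{CI} (see also \cite{PY}). Values above $1/4$ would only weaken Theorem \ref{mainthm}.

For $m\in\Z$ and $\sigma>1$ define
\begin{equation*}
\nu_q(m)=\#\{a\Mod{q}:a^2+ma+1\equiv0\Mod{q}\},\qquad
R_m(s)=\sum_{q=1}^{\infty}\frac{\nu_q(m)}{q^s}.
\end{equation*}
The substitution $x=2a+m$ shows that $\nu_q(m)$ is the number of $x\Mod{2q}$ with $x^2\equiv m^2-4\Mod{4q}$. The Euler product of $R_m(s)$ is therefore given by \cite[Proposition 3]{Z}, as follows. First,
\begin{equation}\label{R2}
R_{\pm2}(s)=\frac{\zeta(s)\zeta(2s-1)}{\zeta(2s)}.
\end{equation}
If $m\ne\pm2$, then $m^2-4$ is not a square, so $m^2-4=Dl^2$ with $l\ge1$ and a fundamental discriminant $D\neq1$. In this case
\begin{equation}\label{Rm}
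R_m(s)=\frac{\zeta(s)L(s,\chi_D)}{\zeta(2s)}\sum_{df\mid l}\mu(d)\chi_D(d)d^{-s}f^{1-2s}.
\end{equation}

Thus each $R_m(s)$ continues to $\sigma\ge1/2$, with polynomial growth in $t$ and with no pole other than $s=1$. This pole is at most simple unless $m=\pm2$. Moreover, uniformly in $m$,
\begin{equation}\label{R bounds}
R_m(3/2)\ll1,\qquad R_m(1/2+it)\ll(1+|m|)^{2\theta}(1+|t|)^{A+2}.
\end{equation}
Indeed, the finite sum in \eqref{Rm} has modulus at most $\zeta(3/2)\zeta(2)$ for $s=3/2$, and at most $\tau(l)^2\ll l^{2\theta}$ for $\sigma=1/2$. On the latter line we use \eqref{subconvexity} and the standard bounds $\zeta(s)/\zeta(2s)\ll1+|t|$ and $\zeta(2s-1)\ll1+|t|$.

Next, put
\begin{equation*}
z=2\cosh\beta,\qquad Y=\Im z=(X^{1/2}-X^{-1/2})\sin\frac1{2T}.
\end{equation*}
Since $X\ge2$ and $T\ge1$, we have
\begin{equation}\label{sizes}
Y\asymp X^{1/2}/T,\qquad |z|\ll X^{1/2},\qquad |\sinh^2\beta|\asymp X.
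\end{equation}
The number $4(\cosh^2\beta+1)$ is $O(X)$ and has real part $6+(X+X^{-1})\cos(1/T)\gg X$. This proves the assertion $|\kappa|\asymp1$ in \eqref{kappa def}. In terms of $z$, definition \eqref{phi def} becomes
\begin{equation}\label{phi z}
\varphi\left(\frac{4\pi n}{q}\right)=8\pi\sinh^2\beta\,\frac{n^2}{q^2}\,e\left(\frac{nz}{q}\right).
\end{equation}

Finally, let $w(x)=h(Nx)$. This function is supported in $[1,2]$ and satisfies $w^{(j)}\ll_j1$. Hence its Mellin transform $\tilde w(s)=\int_0^\infty w(x)x^{s-1}dx$ is entire, and
\begin{equation}\label{w tilde}
\tilde w(1)=1,\qquad \tilde w(s)\ll_j(1+|t|)^{-j}\quad(1/2\le\sigma\le3/2,\ j\ge0).
\end{equation}
Keeping $w$ fixed, we define for every $U>0$
\begin{equation*}
\K(U)=\frac1U\sum_{n}w\left(\frac nU\right)\sum_{q=1}^{\infty}\frac{S(n,n;q)}{q}\varphi\left(\frac{4\pi n}{q}\right).
\end{equation*}
The sum over $n$ is finite, and the sum over $q$ converges absolutely by \eqref{phi z}. The left-hand side of \eqref{main formula} is $\K(N)$.

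\section{Sums of Kloosterman sums}

For $m\in\Z$ let
\begin{equation*}
G_m(s)=8\pi\sinh^2\beta\;\Gamma(3-s)\bigl(2\pi i(m-z)\bigr)^{s-3}.
\end{equation*}
The number $2\pi i(m-z)$ has real part $2\pi Y>0$, so its argument lies in $(-\pi/2,\pi/2)$. The power is therefore $O(|m-z|^{\sigma-3}e^{\pi|t|/2})$, and Stirling's formula gives
\begin{equation}\label{G bound}
G_m(s)\ll X(1+|t|)^2|m-z|^{\sigma-3}\qquad(1/2\le\sigma\le3/2).
\end{equation}

\begin{lem}\label{lem:exact}
For every $U>0$ we have
\begin{equation}\label{exact}
\K(U)=\sum_{m\in\Z}\frac1{2\pi i}\int_{(3/2)}\tilde w(s)U^{s-1}R_m(s)G_m(s)ds.
\end{equation}
\end{lem}

\begin{proof}
Mellin inversion gives
\begin{equation}\label{Mellin}
\K(U)=\sum_{q=1}^{\infty}\frac1{2\pi i}\int_{(3/2)}\tilde w(s)U^{s-1}Z_q(s)ds,
\end{equation}
where, by \eqref{phi z},
\begin{align*}
Z_q(s)&=\sum_{n=1}^{\infty}\frac{S(n,n;q)}{qn^s}\varphi\left(\frac{4\pi n}{q}\right)\\
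&=\frac{8\pi\sinh^2\beta}{q^3}\sum_{\substack{a\Mod{q}\\(a,q)=1}}\sum_{n=1}^{\infty}n^{2-s}e\left(\frac{n(z+a+a^*)}{q}\right).
\end{align*}
The series over $n$ converge absolutely because $Y>0$. Apply \eqref{Lipschitz} with $k=3-s$ and $u=(z+a+a^*)/q$, and set $m=jq-a-a^*$, so that $j-u=(m-z)/q$. A given integer $m$ arises once from each $a$ with $a+a^*\equiv-m\Mod{q}$, that is, $\nu_q(m)$ times. Hence
\begin{equation*}
Z_q(s)=q^{-s}\sum_{m\in\Z}\nu_q(m)G_m(s).
\end{equation*}
We insert this in \eqref{Mellin} and sum over $q$ first. The rearrangement is justified by \eqref{w tilde}, \eqref{G bound} and the convergence of $\sum_mR_m(3/2)|m-z|^{-3/2}$, which follows from \eqref{R bounds}.
\end{proof}

The next lemma shows that $\K(U)-\kappa\log U$ depends only weakly on $U$.

\begin{lem}\label{lem:comparison}
For every $M>0$ we have
\begin{equation*}
\K(N)-\K(M)=\kappa\log\frac NM+O\left(T^2X^{\theta}(1+Y)\left(\frac1{\sqrt{NY}}+\frac1{\sqrt{MY}}\right)\right).
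\end{equation*}
\end{lem}

\begin{proof}
By Lemma \ref{lem:exact},
\begin{equation*}
\K(N)-\K(M)=\sum_{m\in\Z}\frac1{2\pi i}\int_{(3/2)}\tilde w(s)\bigl(N^{s-1}-M^{s-1}\bigr)R_m(s)G_m(s)ds.
\end{equation*}
For each $m$ separately we move the contour to $\sigma=1/2$. The factor $N^{s-1}-M^{s-1}$ vanishes at $s=1$, so no pole is crossed unless $m=\pm2$. As $s\to1$, by \eqref{w tilde} and \eqref{R2},
\begin{equation*}
\tilde w(s)\bigl(N^{s-1}-M^{s-1}\bigr)R_{\pm2}(s)=\frac{\log(N/M)}{2\zeta(2)(s-1)}+O(1).
\end{equation*}
Since
\begin{align*}
G_2(1)+G_{-2}(1)&=-\frac{\sinh^2\beta}{2\pi}\left(\frac1{(\cosh\beta-1)^2}+\frac1{(\cosh\beta+1)^2}\right)\\
&=-\frac{\cosh^2\beta+1}{\pi\sinh^2\beta},
\end{align*}
the two residues add up to $\kappa\log(N/M)$.

By \eqref{R bounds}, \eqref{w tilde} and \eqref{G bound}, the integrals over $\sigma=1/2$ contribute
\begin{equation}\label{critical line}
\ll\bigl(N^{-1/2}+M^{-1/2}\bigr)X\sum_{m\in\Z}\frac{(1+|m|)^{2\theta}}{|m-z|^{5/2}}.
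\end{equation}
From $|m-z|\ge Y$ and $Y\le|z|\ll X^{1/2}$ we get
\begin{equation*}
1+|m|\le1+|z|+|m-z|\ll X^{1/2}|m-z|/Y.
\end{equation*}
Also, for $\alpha=5/2-2\theta\ge2$,
\begin{equation*}
\sum_{m\in\Z}|m-z|^{-\alpha}\le Y^{-\alpha}+\int_{-\infty}^{\infty}\frac{dx}{(x^2+Y^2)^{\alpha/2}}\ll Y^{-\alpha}(1+Y).
\end{equation*}
Thus the sum in \eqref{critical line} is $O(X^{\theta}Y^{-5/2}(1+Y))$. The lemma follows because $XY^{-2}\asymp T^2$.
\end{proof}

For the sum of length $M$ we only take absolute values, in the manner of \cite[Section 6]{LS}.

\begin{lem}\label{lem:Weil}
If $V=MY\ge1$, then
\begin{equation*}
\K(M)\ll T^2V^{1/2}\log(2V).
\end{equation*}
\end{lem}

\begin{proof}
For $1\le n\le2M$, formulas \eqref{phi z} and \eqref{sizes} give
\begin{equation*}
\varphi\left(\frac{4\pi n}{q}\right)\ll T^2\left(\frac{nY}{q}\right)^2\exp\left(-\frac{2\pi nY}{q}\right)\ll T^2\min\left(1,\frac{V^2}{q^2}\right).
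\end{equation*}
We combine this with \eqref{Weil} and with $\sum_{n\le2M}(n,q)^{1/2}\le2M\sum_{d\mid q}d^{-1/2}$, obtaining
\begin{equation}\label{Weil sum}
\K(M)\ll T^2\sum_{q=1}^{\infty}\frac{b(q)}{q^{1/2}}\min\left(1,\frac{V^2}{q^2}\right),\qquad b(q)=\tau(q)\sum_{d\mid q}d^{-1/2}.
\end{equation}
For $x\ge1$ we have
\begin{equation*}
\sum_{q\le x}b(q)\le\sum_{d\le x}\frac{\tau(d)}{d^{1/2}}\sum_{r\le x/d}\tau(r)\ll x\log(2x).
\end{equation*}
Hence the terms with $x/2<q\le x$ contribute $O(x^{1/2}\log(2x)\min(1,V^2/x^2))$ to the sum in \eqref{Weil sum}. Summing over $x=1,2,4,\ldots$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{mainthm} and Corollary \ref{cor}}\label{sec:proof}

Choose
\begin{equation*}
V=X^{\theta}(1+Y),\qquad M=V/Y.
\end{equation*}
Then $1<V\ll X$ and $1<M\ll XT$, so that
\begin{equation*}
\log(2V)\ll\log X,\qquad \kappa\log M\ll T^2\log X.
\end{equation*}
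Lemma \ref{lem:comparison}, followed by Lemma \ref{lem:Weil}, gives
\begin{align*}
\K(N)&=\kappa\log N-\kappa\log M+\K(M)+O\left(T^2V^{1/2}+\frac{T^2V}{\sqrt{NY}}\right)\\
&=\kappa\log N+O\left(T^2V^{1/2}\log X+\frac{T^2V}{\sqrt{NY}}\right).
\end{align*}
Since $Y\asymp X^{1/2}/T$, we have
\begin{gather*}
T^2V^{1/2}\asymp\max(X^{1/4+\theta/2}T^{3/2},X^{\theta/2}T^2),\\
\frac{T^2V}{\sqrt{NY}}\asymp\frac{X^{1/4+\theta}T^{3/2}}{N^{1/2}}\left(1+\frac{T}{X^{1/2}}\right).
\end{gather*}
This proves Theorem \ref{mainthm}.

Comparing \eqref{main formula} with \eqref{E def}, we see that $\K(N)=\kappa\log N+O(E)$. As $|\kappa|\asymp1$, it follows that
\begin{equation*}
\K(N)\ll E+\log N\qquad\text{and}\qquad\log N\ll|\K(N)|+E.
\end{equation*}
Together with $E\gg X^{1/4}T^{3/2}$, these two inequalities prove Corollary \ref{cor}.\qed

\end{document}
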